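\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\fM}{\mathsf{M}}
\newcommand{\fD}{\mathsf{D}}
\newcommand{\Linv}{L^{\infty}_{inv}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{app}[prop]{Application}
\newtheorem{ass}[prop]{Assumption}
\newtheorem{op}[prop]{Open problem}

\begin{document}
\title[A sign criterion for local controllability]{A sign criterion for the local controllability of reaction-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

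\begin{abstract}
We study the $n\times n$ reaction-diffusion system of a reversible chemical reaction, when $m<n$ species are controlled in an arbitrary open subset of the domain. Le Balc'h proved its local controllability around the constant stationary states at which the reaction rate has a nonzero derivative with respect to a controlled species. We treat all the constant stationary states, for any number of species and any diffusion coefficients. Local controllability with small controls holds if and only if the rate, as a function of the controlled concentrations alone, takes both signs arbitrarily close to the state. We find the optimal H\"older exponent of the cost, and we give the corresponding criterion for trajectories of prescribed amplitude. We also prove local controllability to nonconstant trajectories. The first ingredient is a Carleman estimate for a sum of solutions of heat equations with distinct diffusion coefficients, obtained by filtering in time. It yields the null-controllability of cascade systems of any size with second order couplings and bounded potentials, which solves an open problem of Le Balc'h in the case of distinct diffusion coefficients. The second ingredient is a form of the return method in which only the end of the reference trajectory is exact.
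\end{abstract}

\maketitle
\small
\tableofcontents
\normalsize

\section{Introduction}

\subsection{Free system}
Let $\Omega\subset\R^N$, $N\geq1$, be a bounded connected open set of class $C^2$. For $T>0$, put $Q_T:=(0,T)\times\Omega$. Suppose that $n$ species diffuse in $\Omega$, with coefficients $d_1,\dots,d_n>0$, and react according to
\[
\alpha_1A_1+\dots+\alpha_nA_n\rightleftharpoons\beta_1A_1+\dots+\beta_nA_n,
\]
where $\alpha_i\neq\beta_i$ are nonnegative integers. With mass action kinetics, the vector of concentrations $U=(u_1,\dots,u_n)$ solves $\partial_tu_i-d_i\Delta u_i=\gamma_iR(U)$ with Neumann boundary conditions, where
\begin{equation}\label{mass}
\gamma_i=\beta_i-\alpha_i,\qquad R(U)=\prod_{j=1}^nu_j^{\alpha_j}-\prod_{j=1}^nu_j^{\beta_j}.
\end{equation}
We refer to \cite{P} for the Cauchy problem. No global existence result is needed here.

\subsection{Control system and open questions}
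Let $\omega\subset\Omega$ be a nonempty open set and let $1\leq m<n$. A control $H=(h_1,\dots,h_m)$ acts in $\omega$ on the first $m$ species:
\begin{equation}\label{NL}\tag{NL}
\left\{\begin{array}{ll}
\partial_tu_i-d_i\Delta u_i=\gamma_iR(U)+h_i1_\omega1_{i\leq m}&\text{in }Q_T,\quad 1\leq i\leq n,\\
\partial_\nu U=0&\text{on }(0,T)\times\partial\Omega,\\
U(0,\cdot)=U_0&\text{in }\Omega.
\end{array}\right.
\end{equation}
In the whole paper, \emph{$R$ is an arbitrary real polynomial and $\gamma\in\R^n$ satisfies $\gamma_i\neq0$ for $i>m$}. The case \eqref{mass} is the main example. As in \cite{LB}, no sign constraint is imposed on the states or on the controls.

We write $U=(p,q)\in\R^m\times\R^{n-m}$ to separate the controlled species from the others. To a constant stationary state $U^*=(p^*,q^*)$, that is a zero of $R$, we attach the polynomial
\begin{equation}\label{defr}
r(p):=R(p,q^*).
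\end{equation}
Conservation laws force $U_0-U^*$ to lie in a subspace $\Linv$ of $L^\infty(\Omega)^n$ whenever $U_0$ can be steered to $U^*$ (see Section \ref{secinv}). Our starting point is the following result of K\'evin Le Balc'h.

\begin{theo}[{\cite[Theorem 4.2 and Section 9.1]{LB}}]\label{thLB}
Let $U^*$ be a nonnegative constant stationary state. Suppose that all the $\gamma_i$ are nonzero, that $d_{m+1},\dots,d_n$ are distinct, and that $\nabla r(p^*)\neq0$. Then, for every $T>0$, each $U_0$ such that $U_0-U^*$ is small enough in $\Linv$ can be steered to $U^*$ in time $T$ by a bounded control.
\end{theo}

The essential hypothesis is $\nabla r(p^*)\neq0$. Without it, the linearized system is not controllable. Two questions are left open in general in \cite[Section 9.2 and Appendix A.1]{LB}.
\begin{itemize}
\item What happens at the degenerate states, where $\nabla r(p^*)=0$?
\item Can one reach nonconstant targets, whatever the number of uncontrolled species?
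\end{itemize}
We answer the first one by necessary and sufficient conditions, with a sharp estimate of the cost (Theorems \ref{main1} and \ref{main2}). For the second one, we prove local controllability to every bounded trajectory along which the coupling does not vanish identically in the control region (Theorem \ref{main3}).

\subsection{Bibliographical comments}

\subsubsection{Linear results}
For one heat equation, null-controllability goes back to Gilles Lebeau and Luc Robbiano \cite{LR} and to Andrei Fursikov and Oleg Imanuvilov \cite{FI}. Cascade systems with zero order couplings were treated by Manuel Gonz\'alez-Burgos and Luz de Teresa \cite{GBT}, and two equations with a second order coupling by Sergio Guerrero \cite{G}. As observed in \cite{LB}, linearizing \eqref{NL} leads to
\begin{equation}\label{cascade}
\left\{\begin{array}{ll}
\partial_ty_i-d_i\Delta y_i=\sum_{j=1}^na_{ij}(t,x)y_j+h_i1_\omega1_{i\leq m},&1\leq i\leq m+1,\\
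\partial_ty_i-d_i\Delta y_i=\Delta y_{i-1},&m+2\leq i\leq n.
\end{array}\right.
\end{equation}
Two approaches are available for such systems.

The spectral approach allows any size, but needs coefficients independent of $x$. For constant coefficients, see Pierre Lissy and Enrique Zuazua \cite{LZ}, the paper \cite{LB}, and the recent work of Xinyi Chen and K\'evin Le Balc'h \cite{CLB}. Coefficients depending on time only are treated by Kala Agbo Bidi, Thibault Liard and Pierre Lissy \cite{ALL}.

Carleman estimates allow coefficients depending on $(t,x)$, but each second order coupling costs a power of the large parameter. This is why Enrique Fern\'andez-Cara, Manuel Gonz\'alez-Burgos and Luz de Teresa \cite{FGT} require Jordan blocks of size at most four. For the same reason, the null-controllability of \eqref{cascade} for $m<n-4$ is posed as \cite[Open problem 9.4]{LB}.

We solve this problem for distinct diffusion coefficients, which is the only case that arises from \eqref{NL}. The potentials need not be smooth.

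\begin{theo}\label{thcascade}
Let $1\leq m<n$, let $d_{m+1},\dots,d_n$ be distinct and let $a_{ij}\in L^\infty(Q_T)$. Suppose that $a_{m+1,m}$ is bounded from below by a positive constant on a nonempty open subset of $(0,T)\times\omega$. Then \eqref{cascade} with Dirichlet conditions is null-controllable in $L^2(\Omega)^n$ in time $T$, with controls in $L^\infty(Q_T)^m$. With Neumann conditions, the same holds for the data such that $\int_\Omega y_{i,0}=0$ for all $i\geq m+2$.
\end{theo}

\subsubsection{Semilinear results}
The degenerate situations treated so far concern few equations and particular couplings. Jean-Michel Coron, Sergio Guerrero and Lionel Rosier \cite{CGR} control two equations with a cubic coupling by Coron's \emph{return method} \cite[Chapter 6]{C}. They build a smooth loop from $0$ to $0$ along which the linearized system is controllable. With Philippe Martin, they combine this method with a homogeneity argument in \cite{CGMR}. Jean-Michel Coron and Jean-Philippe Guilleron \cite{CG} treat three equations with two cubic couplings. The reaction $A_1+A_3\rightleftharpoons A_2+A_4$ is studied in \cite{LB1}.

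For two equations coupled by an odd power, Le Balc'h \cite{LB2}, and then Le Balc'h and Tak\'eo Takahashi \cite{LBT}, construct by duality controls that are odd powers of regular functions. In \cite{CGR,LB2,LBT}, even powers are excluded by the maximum principle. Our criterion extends this dichotomy between odd and even powers to all the systems \eqref{NL}.

Our proof has four steps.
\begin{itemize}
\item We prove a Carleman estimate for the \emph{sum} of the uncontrolled adjoint states (Section \ref{seclin}). As in \cite{G}, we apply the scalar estimate to derivatives of the unknowns. Here these are regularized time derivatives, which turn the second order couplings into zero order ones. Observability follows by the telescoping argument of Luc Miller \cite{Mi} and of Kim Dang Phung and Gengsheng Wang \cite{PW}.
\item A classical Kakutani fixed-point argument, as in \cite{CGR}, gives local controllability to trajectories with uniform constants (Section \ref{secfix}).
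\item We construct an explicit trajectory that \emph{ends} at $U^*$ and along which the rate keeps one sign, and we reach it only approximately (Section \ref{secreturn}). This avoids the delicate point of \cite{CGR}, which is to extract a smooth root of a function that changes sign. The rescaling is in the spirit of \cite{CGMR}. The use of powers of smooth functions comes from \cite{CGR,LB2}, and the parametrization by one function is an elementary case of algebraic solvability, see \cite{CL}.
\item An $L^1$-estimate replaces the maximum principle, which is not available with several diffusion coefficients. It gives the necessary conditions and the lower bound on the cost (Section \ref{secobs}).
\end{itemize}

\section{Trajectories and their general properties}

\subsection{Notations}
We set
\[
k:=n-m,\qquad L_i:=\partial_t-d_i\Delta,\qquad W_T:=L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)').
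\]
The Euclidean norm is $|\cdot|$, and $\norm{f}_\infty$ is the essential supremum of $|f|$ on its domain. The letters $c,C$ stand for positive constants whose values may change.

\subsection{Definition of a trajectory and stability}
\begin{defi}
A \emph{trajectory} is a pair $(U,H)\in(W_T\cap L^\infty(Q_T))^n\times L^\infty(Q_T)^m$ that solves \eqref{NL} in the weak sense. We say that it \emph{steers} $U(0)$ to $U(T)$.
\end{defi}
A trajectory is determined by $U_0$ and $H$, because $R$ is locally Lipschitz. By interior parabolic regularity, $U$ is continuous in $Q_T$. Trajectories on other time intervals are defined in the same way and can be concatenated.

\begin{lem}\label{stab}
Let $T,\Lambda>0$. There is $C_\Lambda>0$ with the following property. Let $H\in L^\infty(Q_T)^m$ and $S\in L^\infty(Q_T)^n$. Let $U^a\in W_T^n$, with $\norm{U^a}_\infty\leq\Lambda$, solve
\[
L_iu^a_i=\gamma_iR(U^a)+h_i1_\omega1_{i\leq m}-S_i\qquad(1\leq i\leq n)
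\]
with Neumann conditions. If $\mathcal E:=\norm{U_0-U^a(0)}_\infty+\norm{S}_{L^{N+2}(Q_T)}\leq1/C_\Lambda$, then there is a trajectory $(U,H)$ starting from $U_0$, and $\norm{U-U^a}_\infty\leq C_\Lambda\mathcal E$.
\end{lem}
\begin{proof}
Replace $R$ by a globally Lipschitz function that equals $R$ on the ball of radius $\Lambda+1$. The modified system has a bounded solution $U$ on $(0,T)$. The Neumann heat semigroup is a contraction of $L^\infty$. On bounded time intervals, its norm from $L^{N+2}$ to $L^\infty$ is at most $Ct^{-N/(2N+4)}$, and this function belongs to $L^{(N+2)/(N+1)}(0,T)$. Duhamel's formula thus gives
\[
\norm{(U-U^a)(t)}_\infty\leq C\mathcal E+C\int_0^t\norm{(U-U^a)(s)}_\infty ds.
\]
By Gronwall's lemma, $\norm{U-U^a}_\infty\leq C_\Lambda\mathcal E\leq1$. Hence $U$ solves the original system.
\end{proof}

\subsection{Invariant quantities}\label{secinv}
Let $\Linv$ be the space of the $Y\in L^\infty(\Omega)^n$ such that, for all $i,j>m$,
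\[
\int_\Omega\frac{y_i}{\gamma_i}=\int_\Omega\frac{y_j}{\gamma_j},\qquad\text{and}\qquad\frac{y_i}{\gamma_i}=\frac{y_j}{\gamma_j}\ \text{ if }d_i=d_j.
\]
The next statement is a variant of \cite[Proposition 2.3]{LB}.

\begin{prop}\label{inv}
Let $Y\in(W_T\cap L^\infty(Q_T))^n$ and $f\in L^2(Q_T)$. Suppose that $L_iy_i=\gamma_if$ for all $i>m$, with Neumann conditions. If $Y(t)\in\Linv$ for one $t\in[0,T]$, then this holds for all $t\in[0,T]$.
\end{prop}
\begin{proof}
The derivative of $\int_\Omega y_i/\gamma_i$ is $\int_\Omega f$ for every $i>m$. If $d_i=d_j$, then $y_i/\gamma_i-y_j/\gamma_j$ solves a homogeneous heat equation, for which forward and backward uniqueness hold.
\end{proof}
This applies to the difference of two trajectories. So the condition $U_0-\overline U(0)\in\Linv$ is necessary in order to join a trajectory $\overline U$.

\section{Linearization and change of variables}\label{secchange}

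Let $(\overline U,\overline H)$ be a trajectory. A bounded pair $(\overline U+Y,\overline H+H)$ is a trajectory if and only if
\begin{equation}\label{LY}\tag{L-Y}
L_iy_i=\gamma_i\,a\cdot Y+h_i1_\omega1_{i\leq m}\qquad(1\leq i\leq n)
\end{equation}
with Neumann conditions, where $a=a[Y]:=\int_0^1\nabla R(\overline U+sY)\,ds$.

Now regard $a\in L^\infty(Q_T)^n$ as given, and let $Y(0)\in\Linv$. Put $z_j=y_j$ for $j\leq m$ and $z_i=y_i/\gamma_i$ for $i>m$. By Proposition \ref{inv}, two uncontrolled components $z_i$ with the same diffusion coefficient are equal, so we keep only one of them. After decreasing $n$ accordingly, \eqref{LY} is equivalent to a system of the form
\begin{equation}\label{LZ}\tag{L-Z}
\left\{\begin{array}{ll}
L_iz_i=\sum_{j=1}^na_{ij}(t,x)z_j+h_i1_\omega,&1\leq i\leq m,\\[2pt]
L_iz_i=\sum_{j=1}^na_{m+1,j}(t,x)z_j,&m<i\leq n.
\end{array}\right.
\end{equation}
Here $a_{m+1,j}=a_j$ for $j\leq m$, and the integrals $\int_\Omega z_i(0)$, $i>m$, are equal. Note that all the uncontrolled equations have the same right-hand side. We study \eqref{LZ} under the following hypothesis.

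\begin{ass}\label{assL}
The coefficients $d_{m+1},\dots,d_n$ are distinct and $\norm{a_{ij}}_\infty\leq M$ for all $i,j$. There are an index $j_0\leq m$, a ball $B_0\Subset\omega$ and a cylinder $\mathcal C=(t_1,t_2)\times B_0\subset Q_T$ such that either $a_{m+1,j_0}\geq1/M$ on $\mathcal C$, or $a_{m+1,j_0}\leq-1/M$ on $\mathcal C$.
\end{ass}

\section{Main results}

In this section, the diffusion coefficients are arbitrary positive numbers. Let $U^*=(p^*,q^*)$ be a zero of $R$, and let $r$ be given by \eqref{defr}.

\begin{defi}
A datum $U_0$ is \emph{admissible} if $U_0-U^*\in\Linv$. The system \eqref{NL} is \emph{locally controllable around $U^*$ in time $T$ with small controls} if, for every $\varepsilon>0$, there is $\delta>0$ such that each admissible $U_0$ with $\norm{U_0-U^*}_\infty\leq\delta$ is steered to $U^*$ in time $T$ by a trajectory satisfying $\norm{H}_\infty\leq\varepsilon$.
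\end{defi}

The relevant condition is
\begin{equation}\label{S}\tag{S}
r\text{ takes positive and negative values in every neighborhood of }p^*.
\end{equation}
It means that the two functions
\[
\mu_\pm(s):=\max_{|p-p^*|\leq s}\big(\pm r(p)\big)
\]
are positive for $s>0$. In that case, $\mu_\pm(s)\sim c_\pm s^{\kappa_\pm}$ as $s\to0$, with $c_\pm>0$ and rational exponents $\kappa_\pm\geq1$ (see Lemma \ref{arc}). We then set
\[
\kappa:=\max(\kappa_+,\kappa_-).
\]

\begin{theo}\label{main1}
Let $T>0$. The system \eqref{NL} is locally controllable around $U^*$ in time $T$ with small controls if and only if \eqref{S} holds. Under \eqref{S}, there are $\delta,c,C>0$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Each admissible $U_0$ with $\norm{U_0-U^*}_\infty\leq\delta$ is steered to $U^*$ in time $T$ by a trajectory such that
\[
\norm{U-U^*}_\infty+\norm{H}_\infty\leq C\norm{U_0-U^*}_\infty^{1/\kappa}.
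\]
\item For every $\rho\in(0,\delta]$, there is an admissible $U_0$ with $\norm{U_0-U^*}_\infty=\rho$ such that all the trajectories steering $U_0$ to $U^*$ in time $T$ satisfy $\norm{U-U^*}_\infty\geq c\rho^{1/\kappa}$. If $\kappa>1$, they also satisfy $\norm{H}_\infty\geq c\rho^{1/\kappa}$.
\end{enumerate}
\end{theo}

Theorem \ref{thLB} corresponds to the case $\kappa=1$. When \eqref{S} fails, controllability may be recovered by moving away from $U^*$. The next result says how far one has to go.

\begin{theo}\label{main2}
Let $\Lambda\in(0,+\infty)$. The following statements are equivalent.
\begin{enumerate}[label=(\roman*)]
\item For every $T>0$, there is $\delta>0$ such that each admissible $U_0$ with $\norm{U_0-U^*}_\infty\leq\delta$ is steered to $U^*$ in time $T$ by a trajectory satisfying $\norm{U-U^*}_\infty<\Lambda$.
\item The polynomial $r$ takes positive and negative values in the ball $\{|p-p^*|<\Lambda\}$.
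\end{enumerate}
In particular, the conclusion of Theorem \ref{thLB} holds as soon as $r$ takes both signs on $\R^m$.
\end{theo}

Our third result concerns nonconstant targets.

\begin{theo}\label{main3}
Let $(\overline U,\overline H)$ be a trajectory on $(0,T)$ such that $\nabla_pR(\overline U)$ is not identically zero in $(0,T)\times\omega$. There are $\delta,C>0$ such that, for every $Y_0\in\Linv$ with $\norm{Y_0}_\infty\leq\delta$, some trajectory $(U,H)$ steers $\overline U(0)+Y_0$ to $\overline U(T)$ and satisfies
\[
\norm{U-\overline U}_\infty+\norm{H-\overline H}_\infty\leq C\norm{Y_0}_\infty.
\]
\end{theo}

For \eqref{mass}, this covers all the positive trajectories as soon as one controlled species appears on only one side of the reaction. It also applies to nonconstant stationary states with $\nabla_pR(\overline U)\not\equiv0$ in $\omega$, without the restriction $m\geq n-4$ of \cite[Appendix A.1]{LB}.

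In the case \eqref{mass}, the condition \eqref{S} can be read on the stoichiometric coefficients.

\begin{cor}\label{cormass}
Assume \eqref{mass} and let $U^*\in[0,+\infty)^n$ be a zero of $R$. With the convention $0^0=1$, put
\[
I_0:=\{j\leq m\,;\ u_j^*=0\},\qquad a^*:=\prod_{i>m}(u_i^*)^{\alpha_i},\qquad b^*:=\prod_{i>m}(u_i^*)^{\beta_i}.
\]
For any $T>0$, the system \eqref{NL} is locally controllable around $U^*$ in time $T$ with small controls exactly in the following cases:
\begin{enumerate}
\item $a^*b^*>0$ and $I_0=\emptyset$;
\item $a^*b^*>0$ and $\gamma_i\gamma_j<0$ for some $i,j\in I_0$;
\item $a^*>0$, some $\alpha_j$ with $j\in I_0$ is odd, and either $b^*=0$ or $\alpha_i<\beta_i$ for all $i\in I_0$;
\item $b^*>0$, some $\beta_j$ with $j\in I_0$ is odd, and either $a^*=0$ or $\beta_i<\alpha_i$ for all $i\in I_0$.
\end{enumerate}
\end{cor}
The proof is in Appendix \ref{appmass}.

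\begin{app}
Theorem \ref{thLB} applies to none of the following states.
\begin{enumerate}
\item Take $A_1+A_3+\dots+A_9\rightleftharpoons A_2+A_4+\dots+A_{10}$, $m=5$ and $U^*=(0,0,0,0,u_5^*,\dots,u_{10}^*)$ with $u_5^*,u_7^*,u_9^*>0$. This is the unsolved case of \cite[Example 9.3]{LB}. Here $r=a^*p_1p_3p_5-b^*p_2p_4$ with $a^*>0$. So \eqref{S} holds, with $\kappa=2$.
\item Take $4A_1+A_3\rightleftharpoons A_1+4A_2+2A_3$, $m=2$ and $U^*=(0,0,1)$. Then $r=p_1^4-p_1p_2^4$, so $\kappa_+=4$ and $\kappa_-=16/3$. The optimal exponent of the cost is $3/16$. It is not the inverse of the vanishing order of $r$.
\item Take $2A_1+A_2\rightleftharpoons3A_1$, $m=1$ and $U^*=(0,q^*)$ with $q^*>0$. Then $r=p^2(q^*-p)$. The system is locally controllable in every time, but not with small controls. Statement (i) of Theorem \ref{main2} holds if and only if $\Lambda>q^*$.
\end{enumerate}
\end{app}

\section{Linear null-controllability with variable coefficients}\label{seclin}

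In this section, the boundary conditions are either all Neumann or all Dirichlet, and $D(\Delta)\subset H^2(\Omega)$ is the corresponding domain. We define a space $\mathcal K\subset L^2(\Omega)^n$ of constant functions by
\[
\mathcal K:=\Big\{X\in\R^n\,;\ X_1=\dots=X_m=0,\ \sum_{i>m}X_i=0\Big\}
\]
in the Neumann case, and by $\mathcal K:=\{0\}$ in the Dirichlet case. For Neumann conditions, $Z_0\perp\mathcal K$ means that the integrals $\int_\Omega z_{i,0}$, $i>m$, are equal.

\begin{theo}\label{thlin}
Under Assumption \ref{assL}, for every $Z_0\in L^2(\Omega)^n$ orthogonal to $\mathcal K$, there is $H\in L^\infty(Q_T)^m$ such that the solution of \eqref{LZ} starting from $Z_0$ vanishes at time $T$, and
\[
\norm{H}_\infty\leq C\norm{Z_0}_{L^2(\Omega)}.
\]
The constant $C$ depends only on $\Omega,T,\mathcal C,M,m$ and $d_1,\dots,d_n$.
\end{theo}

After reversing time in the coefficients and in $\mathcal C$, without changing their names, the adjoint system is
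\begin{equation}\label{adj}
L_i\varphi_i=\sum_{j\leq m}a_{ji}\varphi_j+a_{m+1,i}\,\psi\quad(1\leq i\leq n),\qquad\psi:=\sum_{i>m}\varphi_i.
\end{equation}
Its right-hand side involves only
\[
\Psi:=(\varphi_1,\dots,\varphi_m,\psi).
\]
We therefore look for a Carleman estimate on $\psi$, and not on each $\varphi_i$ with $i>m$.

\subsection{A scalar Carleman estimate on the whole time axis}
Fix balls $B\Subset B'\Subset B''\Subset B_0$. We use the inequality of Fursikov and Imanuvilov in the following form. It is \cite[Lemma 1.3]{FG} for Dirichlet conditions and \cite[Theorem 1]{FGGP} for Neumann conditions, with the second large parameter fixed and time reversed.

\begin{lem}\label{FIlem}
There are a positive function $\phi\in C(\overline\Omega)$ and constants $s_0,C>0$, depending only on $\Omega$ and $B$, such that the following holds. Let $T'>0$, $s\geq s_0(T'+T'^2)$ and $\varsigma(t):=s/(t(T'-t))$. For every $u\in H^1(0,T';L^2(\Omega))\cap L^2(0,T';D(\Delta))$,
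\[
\iint_{Q_{T'}}\varsigma^3e^{-2\varsigma\phi}u^2\leq C\iint_{Q_{T'}}e^{-2\varsigma\phi}|\partial_tu-\Delta u|^2+C\iint_{(0,T')\times B}\varsigma^3e^{-2\varsigma\phi}u^2.
\]
\end{lem}

Let $\mathcal X:=H^1(\R;L^2(\Omega))\cap L^2(\R;D(\Delta))$ and $c_i:=1/d_i$. Given two parameters $\tau$ and $K$, we set
\[
\norm{u}_*:=\big\lVert e^{-\tau\phi(x)-K|t|}u\big\rVert_{L^2(\R\times\Omega)}.
\]

\begin{lem}\label{scalar}
There are $\tau_0,\varepsilon_0,C>0$ such that, whenever
\begin{equation}\label{param}
\tau\geq\tau_0,\qquad1\leq K\leq\varepsilon_0\tau^{3/2},
\end{equation}
we have, for all $u\in\mathcal X$ and $c\in\{1,c_1,\dots,c_n\}$,
\begin{equation}\label{carl}
\norm{u}_*\leq C\tau^{-3/2}\norm{c\,\partial_tu-\Delta u}_*+C\norm{1_Bu}_*.
\end{equation}
\end{lem}
\begin{proof}
Let $u$ have compact support in time and let $\tau\geq8s_0$. For large $T'$, apply Lemma \ref{FIlem} to $u(\cdot-T'/2)$ with $s=\tau T'^2/4$. As $T'\to+\infty$, $\varsigma(\cdot+T'/2)$ tends to $\tau$ uniformly on the support of $u$. This gives \eqref{carl} with $K=0$ and $c=1$. It extends to $\mathcal X$ by density, and to every $c>0$ by a dilation of time.

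Next, apply this inequality to $e^{-K|t|}u\in\mathcal X$. The additional term is at most $CK\tau^{-3/2}\norm{u}_*$. It is absorbed if $\varepsilon_0$ is small.
\end{proof}

\subsection{A Carleman estimate for a sum}
Define two operators acting on the time variable:
\[
(\fM u)(t):=\int_0^{+\infty}2Ke^{-2Ks}u(t-s)\,ds,\qquad\fD:=I-\fM.
\]
They are bounded on $\mathcal X$, uniformly in $K$. They commute with $\partial_t$, with $\Delta$ and with multiplication by functions of $x$. Moreover,
\begin{equation}\label{filter}
\partial_t\fM=2K\fD,\qquad\norm{\fM u}_*\leq2\norm{u}_*,\qquad\norm{\fD u}_*\leq3\norm{u}_*.
\end{equation}
The two bounds follow from Minkowski's inequality and from $e^{-K|t|}\leq e^{Ks}e^{-K|t-s|}$. For the same reason, they hold for the norm $\lVert e^{-K|t|}u\rVert_{L^2(\R;E)}$, where $E$ is any Hilbert space.

Let $v_{m+1},\dots,v_n\in\mathcal X$. We put $f_i:=c_i\partial_tv_i-\Delta v_i$ and, for $j\geq0$,
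\[
w_j:=\sum_{i>m}c_i^jv_i,\qquad g_j:=\sum_{i>m}c_i^jf_i.
\]
Thus $w_0$ is the sum of the $v_i$, and
\begin{equation}\label{moments}
\partial_tw_{j+1}-\Delta w_j=g_j.
\end{equation}

\begin{prop}\label{sum}
Let $\theta:=1/(k+1)$. There is $C>0$ such that, under \eqref{param},
\[
\norm{w_0}_*\leq C\tau^{-3/2}\sum_{i>m}\norm{f_i}_*+C\,\mathcal N^{\theta}\Big(\sum_{i>m}\norm{v_i}_{\mathcal X}\Big)^{1-\theta},
\]
where
\[
\mathcal N:=\big\lVert e^{-K|t|}w_0\big\rVert_{L^2(\R\times B')}+\sum_{i>m}\big\lVert e^{-K|t|}f_i\big\rVert_{L^2(\R\times B')}.
\]
\end{prop}
The gain $\tau^{-3/2}$ is that of a single equation, whatever the value of $k$.

\begin{proof}
\textbf{Step 1: Global terms.} Set
\[
\mathcal R:=\tau^{-3/2}\sum_{i>m}\norm{f_i}_*+\sum_{j=0}^{k-1}\norm{1_B\fD^jw_j}_*.
\]
We prove by descending induction on $l$ that
\begin{equation}\label{induc}
\big\lVert\fD^lw_j\big\rVert_*\leq C\mathcal R\qquad\text{for }0\leq j\leq l\leq k-1.
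\end{equation}
The numbers $c_i$, $i>m$, are distinct. By inverting a Vandermonde matrix, we write each $v_i$ as a linear combination of $w_0,\dots,w_{k-1}$. Since $\fD^{k-1}w_j=\fD^{k-1-j}\fD^jw_j$, \eqref{filter} gives $\norm{1_B\fD^{k-1}v_i}_*\leq C\mathcal R$. We also have $(c_i\partial_t-\Delta)\fD^{k-1}v_i=\fD^{k-1}f_i$. So \eqref{carl} yields $\norm{\fD^{k-1}v_i}_*\leq C\mathcal R$, which proves \eqref{induc} for $l=k-1$.

Now let $j\leq l\leq k-2$, and assume \eqref{induc} at the level $l+1$. By \eqref{filter} and \eqref{moments}, the function $u:=\fM\fD^lw_j$ satisfies
\[
\partial_tu-\Delta u=2K\,\fD^{l+1}(w_j-w_{j+1})+\fM\fD^lg_j.
\]
Moreover, $\norm{1_Bu}_*\leq C\norm{1_B\fD^jw_j}_*$. By \eqref{carl}, \eqref{param} and the induction hypothesis,
\[
\norm{u}_*\leq C(K\tau^{-3/2}+1)\mathcal R\leq C\mathcal R.
\]
Since $\fD^lw_j=u+\fD^{l+1}w_j$, the induction is complete. For $l=0$, we get $\norm{w_0}_*\leq C\mathcal R$.

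\textbf{Step 2: Local terms.} Applying $\fM\fD^j$ to \eqref{moments}, we find
\[
\fD^{j+1}w_{j+1}=\frac1{2K}\fM\big(\Delta\fD^jw_j+\fD^jg_j\big).
\]
Recall that $K\geq1$ and that $\Delta$ is bounded from $H^{-2j}(B')$ to $H^{-2j-2}(B')$. By induction on $j$,
\[
\big\lVert e^{-K|t|}\fD^jw_j\big\rVert_{L^2(\R;H^{-2j}(B'))}\leq C\mathcal N\qquad(0\leq j\leq k-1).
\]
Take $\chi\in C_c^\infty(B')$ equal to $1$ on $B$. Interpolation in $\R^N$, applied to $\chi u$, gives
\[
\norm{u}_{L^2(B)}\leq C\norm{u}_{H^{-2k}(B')}^\theta\norm{u}_{H^2(\Omega)}^{1-\theta}\qquad(u\in H^2(\Omega)).
\]
We use this with $u=\fD^jw_j(t)$. H\"older's inequality in time and the bound $e^{-\tau\phi}\leq1$ give
\[
\norm{1_B\fD^jw_j}_*\leq C\mathcal N^\theta\norm{w_j}_{\mathcal X}^{1-\theta}.
\]
Together with Step 1, this proves the proposition.
\end{proof}

\subsection{An estimate on short time intervals}
Let $[\varphi]$ denote the distance from $\varphi$ to $\mathcal K$ in $L^2(\Omega)^n$. The elements of $\mathcal K$ are stationary solutions of \eqref{adj} for which $\Psi=0$. Hence the energy estimate gives, for every solution of \eqref{adj},
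\begin{equation}\label{energy}
[\varphi(t)]\leq C[\varphi(s)]\qquad(0\leq s\leq t\leq T).
\end{equation}
The knowledge of $\Psi$ in the whole of $\Omega$ determines $\varphi$ modulo $\mathcal K$, at a polynomial cost. More precisely, for $0<\ell\leq1$ and $[t,t+\ell]\subset[0,T]$,
\begin{equation}\label{global}
[\varphi(t+\ell)]\leq C\ell^{-k}\norm{\Psi}_{L^2((t,t+\ell)\times\Omega)}.
\end{equation}
The elementary proof of \eqref{global} is in Appendix \ref{appglobal}.

\begin{prop}\label{onestep}
There is $C_*\geq1$ with the following property. Let $0<\ell\leq1$, $[t-\ell,t+\ell]\subset(t_1,t_2)$ and $\tau\geq C_*\ell^{-2}$. Every solution of \eqref{adj} satisfies
\[
[\varphi(t+\ell)]\leq e^{C_*\tau}\mathcal O+e^{-\tau}[\varphi(t-\ell)],\qquad\text{where }\ \mathcal O:=\sum_{j\leq m}\norm{\varphi_j}_{L^1((t-\ell,t+\ell)\times B_0)}.
\]
\end{prop}
\begin{proof}
Translate time so that $t=0$. By \eqref{energy}, we may assume $[\varphi(-\ell)]\neq0$. After subtracting an element of $\mathcal K$ and normalizing, we have $[\varphi(-\ell)]=\norm{\varphi(-\ell)}_{L^2(\Omega)}=1$. Then $\norm{\varphi(s)}_{L^2(\Omega)}\leq C$ for $|s|\leq\ell$, and $\mathcal O\leq C$.

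Take $\zeta\in C_c^\infty((-\ell,\ell);[0,1])$, equal to $1$ on $[-\ell/2,\ell/2]$, with $|\zeta'|\leq C/\ell$. For $1\leq i\leq n$, put $v_i:=\zeta\varphi_i$ and $f_i:=c_i\partial_tv_i-\Delta v_i$. Then $w_0=\zeta\psi$. By \eqref{adj} and maximal $L^2$-regularity,
\begin{equation}\label{apriori}
|f_i|\leq C|\zeta\Psi|+C|\zeta'\varphi_i|,\qquad\norm{v_i}_{\mathcal X}\leq C/\ell.
\end{equation}

\textbf{Step 1: Local estimate of $\Psi$.} Nash's inequality in $\R^{N+1}$ reads
\[
\norm{u}_{L^2}\leq C\norm{u}_{L^1}^{2/(N+3)}\norm{u}_{H^1}^{(N+1)/(N+3)}.
\]
Apply it to $v_j$ times a cut-off function supported in $B_0$ and equal to $1$ on $B''$. We get
\[
\norm{v_j}_{L^2(\R\times B'')}\leq C\ell^{-1}\mathcal O^{2/(N+3)}\qquad(j\leq m).
\]
Next, the equation of index $j_0$ in \eqref{adj} gives
\[
a_{m+1,j_0}w_0=L_{j_0}v_{j_0}-\sum_{j\leq m}a_{jj_0}v_j-\zeta'\varphi_{j_0}.
\]
Multiply it by $\chi w_0$, where $\chi\in C_c^\infty(B'')$ is nonnegative and equal to $1$ on $B'$. Integrate by parts in the first term, and note that $\zeta'\varphi_{j_0}w_0=v_{j_0}\zeta'\psi$. By Assumption \ref{assL},
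\[
\frac1M\iint\chi w_0^2\leq C\sum_{j\leq m}\norm{v_j}_{L^2(\R\times B'')}\big(\norm{w_0}_{\mathcal X}+\norm{\zeta'\psi}_{L^2(\R\times\Omega)}\big)\leq C\ell^{-2}\mathcal O^{2/(N+3)}.
\]
Since $\mathcal O\leq C$, we obtain
\begin{equation}\label{localPsi}
\norm{\zeta\Psi}_{L^2(\R\times B')}\leq C\ell^{-1}\mathcal O^{1/(N+3)}.
\end{equation}

\textbf{Step 2: Global estimate of $\Psi$.} Put
\[
\Phi:=\max\phi,\qquad b:=\frac{2(\Phi+2)}{\theta},\qquad K:=\frac{b\tau}{\ell},\qquad\theta':=\frac{\theta}{N+3}.
\]
The conditions \eqref{param} hold if $\tau\geq C\ell^{-2}$ with $C$ large. On the support of $\zeta'$, we have $e^{-K|t|}\leq e^{-b\tau/2}$. Hence \eqref{apriori} and \eqref{localPsi} give
\[
\norm{f_i}_*\leq C\norm{\zeta\Psi}_*+C\ell^{-1}e^{-b\tau/2},\qquad\mathcal N\leq C\ell^{-1}\big(\mathcal O^{1/(N+3)}+e^{-b\tau/2}\big).
\]
We apply \eqref{carl} to $v_1,\dots,v_m$ and Proposition \ref{sum} to $w_0$. This yields
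\[
\norm{\zeta\Psi}_*\leq C\tau^{-3/2}\norm{\zeta\Psi}_*+C\ell^{-1}\big(\mathcal O^{\theta'}+e^{-(\Phi+2)\tau}\big).
\]
The first term on the right is absorbed for large $\tau$. On $(0,\ell/b)\times\Omega$, we have $\zeta=1$ and the weight is at least $e^{-(\Phi+1)\tau}$. Therefore
\[
\norm{\Psi}_{L^2((0,\ell/b)\times\Omega)}\leq C\ell^{-1}\big(e^{(\Phi+1)\tau}\mathcal O^{\theta'}+e^{-\tau}\big)\leq C\ell^{-1}\big(e^{C\tau}\mathcal O+e^{-\tau}\big),
\]
by Young's inequality.

\textbf{Step 3: Conclusion.} By \eqref{energy} and \eqref{global},
\[
[\varphi(\ell)]\leq C[\varphi(\ell/b)]\leq C\ell^{-k-1}\big(e^{C\tau}\mathcal O+e^{-\tau}\big).
\]
If $\tau\ell^2$ is large enough, then $C\ell^{-k-1}\leq e^{\tau/2}$. Replacing $\tau$ by $2\tau$ gives the result.
\end{proof}

\subsection{Observability and construction of $L^\infty$-controls}
\begin{proof}[Proof of Theorem \ref{thlin}]
For $i\geq0$, put
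\[
\ell_i:=\ell_0\Big(\frac{C_*}{C_*+1}\Big)^{i/2},\qquad\tau^{(i)}:=C_*\ell_i^{-2},
\]
so that $(C_*+1)\tau^{(i)}=C_*\tau^{(i+1)}$. Define $t^{(0)}:=(t_1+t_2)/2$ and $t^{(i+1)}:=t^{(i)}-2\ell_i$. We fix $\ell_0\leq1$ so small that all the $t^{(i)}$ are larger than $t_1$. Proposition \ref{onestep} gives
\[
e^{-C_*\tau^{(i)}}[\varphi(t^{(i)})]-e^{-C_*\tau^{(i+1)}}[\varphi(t^{(i+1)})]\leq\sum_{j\leq m}\norm{\varphi_j}_{L^1((t^{(i+1)},t^{(i)})\times B_0)}.
\]
We sum over $i$. As $\varphi$ is bounded in $L^2(\Omega)^n$ and $\tau^{(i)}\to+\infty$, we get from \eqref{energy}
\begin{equation}\label{obs}
[\varphi(T)]\leq C\sum_{j\leq m}\norm{\varphi_j}_{L^1((0,T)\times\omega)}.
\end{equation}
The solutions of \eqref{LZ} and \eqref{adj} are linked by
\[
\int_\Omega Z(T)\cdot\varphi(0)=\int_\Omega Z_0\cdot\varphi(T)+\sum_{j\leq m}\int_0^T\!\!\int_\omega h_j(t,x)\varphi_j(T-t,x)\,dx\,dt.
\]
Let $Z_0\perp\mathcal K$. By \eqref{obs}, the linear form
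\[
\big(\varphi_j(T-\cdot)|_{(0,T)\times\omega}\big)_{j\leq m}\longmapsto-\int_\Omega Z_0\cdot\varphi(T)
\]
is well defined on a subspace of $L^1((0,T)\times\omega)^m$, with norm at most $C\norm{Z_0}_{L^2(\Omega)}$. By the Hahn--Banach theorem, it is represented by some $H\in L^\infty$ with the same bound. For this control, $\int_\Omega Z(T)\cdot\varphi(0)=0$ for every $\varphi(0)\in L^2(\Omega)^n$. Hence $Z(T)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thcascade}]
We use the invertible change of variables of \cite[Section 3.1]{LB}. Put $y_i=z_i$ for $i\leq m$ and, for $i>m$,
\[
y_i=\sum_{j=m+1}^iP_{ij}z_j,\qquad P_{ij}:=\prod_{m<l\leq i,\ l\neq j}(d_j-d_l)^{-1}.
\]
Thus $y_{m+1}=z_{m+1}$. Let $i\geq m+2$. We have $\sum_jP_{ij}=0$, because this sum is a divided difference of a constant function. We also have $(d_j-d_i)P_{ij}=P_{i-1,j}$ for $j<i$. So, if $L_jz_j$ does not depend on $j>m$, then $L_iy_i=\Delta y_{i-1}$.

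Write the first $m+1$ right-hand sides of \eqref{cascade} in terms of $Z$. We obtain a system \eqref{LZ} whose solutions give those of \eqref{cascade}. The coefficient $a_{m+1,m}$ is unchanged, so Assumption \ref{assL} holds. Finally, since $P_{ii}\neq0$ and $\sum_jP_{ij}=0$, the conditions $\int_\Omega y_{i,0}=0$ for $i\geq m+2$ imply by induction that the $\int_\Omega z_{i,0}$, $i>m$, are equal. Theorem \ref{thlin} applies.
\end{proof}

\section{The fixed-point argument along a trajectory}\label{secfix}

Since $\overline U$ is continuous in $Q_T$, Theorem \ref{main3} is a consequence of the following statement. We shall need the uniformity of its constants.

\begin{prop}\label{fix}
Let $(\overline U,\overline H)$ be a trajectory with $\norm{\overline U}_\infty\leq\Lambda$, and let $M\geq1$. Suppose that:
\begin{itemize}
\item $|\gamma_j|\leq M$ for $j\leq m$;
\item $|\nabla R|\leq M$ and $|\nabla^2R|\leq M$ on the ball of radius $\Lambda+1$;
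\item for some $j_0\leq m$, $\partial_{j_0}R(\overline U)$ has constant sign and modulus at least $2/M$ on a cylinder $\mathcal C=(t_1,t_2)\times B_0\subset Q_T$, where $B_0\Subset\omega$ is a ball.
\end{itemize}
Then the conclusion of Theorem \ref{main3} holds, with $\delta$ and $C$ depending only on $\Omega,T,\mathcal C,M,m$, the $d_i$, and $\gamma_{m+1},\dots,\gamma_n$.
\end{prop}
\begin{proof}
The set
\[
\mathcal B:=\big\{\widetilde Y\in W_T^n\,;\ \lVert\widetilde Y\rVert_\infty\leq M^{-2},\ \lVert\widetilde Y\rVert_{W_T^n}\leq1\big\}
\]
is convex. It is compact in $L^2(Q_T)^n$ by the Aubin--Lions lemma. For $\widetilde Y\in\mathcal B$, the vector $a=a[\widetilde Y]$ is bounded by $M$, and $a_{j_0}$ has constant sign and modulus at least $1/M$ on $\mathcal C$.

Let $Y_0\in\Linv$. By Section \ref{secchange} and Theorem \ref{thlin}, some control with $\norm{H}_\infty\leq C_1\norm{Y_0}_\infty$ drives the solution of \eqref{LY} from $Y_0$ to $0$. The constant $C_1$ depends only on the listed quantities. Let $\Gamma(\widetilde Y)$ be the set of the solutions $Y$ of \eqref{LY} such that $Y(0)=Y_0$, $Y(T)=0$ and $\norm{H}_\infty\leq C_1\norm{Y_0}_\infty$. It is nonempty and convex. Its elements satisfy
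\[
\norm{Y}_\infty+\norm{Y}_{W_T^n}\leq C_2\norm{Y_0}_\infty.
\]
Hence $\Gamma(\widetilde Y)\subset\mathcal B$ if $\norm{Y_0}_\infty\leq\delta:=1/(C_2M^2)$.

The graph of $\Gamma$ is closed. Indeed, let $\widetilde Y_\iota\to\widetilde Y$ and $Y_\iota\to Y$ in $L^2$, with $Y_\iota\in\Gamma(\widetilde Y_\iota)$. By the uniform bounds, $a[\widetilde Y_\iota]\cdot Y_\iota\to a[\widetilde Y]\cdot Y$ in $L^2$. Along a subsequence, the controls converge weakly-$*$ in $L^\infty$, and $Y_\iota$ converges weakly in $W_T^n$. So the equation and the values at $t=0$ and $t=T$ pass to the limit.

By Kakutani's theorem, there is $Y\in\Gamma(Y)$. If $H$ is the associated control, then $(\overline U+Y,\overline H+H)$ is the required trajectory.
\end{proof}

\section{The return method with an approximate loop}\label{secreturn}

In Sections \ref{secreturn} and \ref{secobs}, we translate the variables of $R$ so that $U^*=0$. In the present section, we assume that $r\not\equiv0$.

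\subsection{Rescaling}
Let $l\geq1$ be the vanishing order of $r$ at $0$, and let $r_l$ be its homogeneous part of degree $l$. Changing $(R,\gamma)$ into $(-R,-\gamma)$ does not change \eqref{NL}. So we may fix $\mathbf e\in\R^m$ with $r_l(\mathbf e)=1$.

Each monomial of $R$ either contains a component of $q$ or has degree at least $l$ in $p$. Hence
\[
G(\lambda,P,V):=\lambda^{-l}R(\lambda P,\lambda^lV)
\]
is a polynomial on $\R\times\R^m\times\R^k$. It satisfies
\begin{equation}\label{homog}
G(0,P,0)=r_l(P),\qquad G(\lambda,sP,s^lV)=s^lG(\lambda s,P,V).
\end{equation}
For $\lambda\in(0,1]$, the pair $\big((\lambda P,\lambda^lV),\lambda\widehat H\big)$ is a trajectory of \eqref{NL} if and only if $\big((P,V),\widehat H\big)$ is a trajectory of
\begin{equation}\label{NLl}
\left\{\begin{array}{ll}
L_jP_j=\lambda^{l-1}\gamma_jG(\lambda,P,V)+\widehat h_j1_\omega,&j\leq m,\\
L_iV_i=\gamma_iG(\lambda,P,V),&i>m.
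\end{array}\right.
\end{equation}
This system has the form \eqref{NL}. Its coefficients $\gamma_{m+1},\dots,\gamma_n$, and hence its space $\Linv$, do not depend on $\lambda$.

\subsection{An explicit profile}
From now on, $B$ is a ball of center $x_0$ and radius $\varrho$ with $\overline B\subset\omega$. On $[0,T)\times B$, put
\[
\xi:=\frac1{T-t},\qquad\eta:=\frac1{\varrho^2-|x-x_0|^2},\qquad\Xi:=\xi^2+\eta^4,\qquad\Theta:=e^{-\xi-\eta}.
\]
Extended by zero, $\Theta$ is smooth on $\overline{Q_T}$. Let $\zeta_0\in C^\infty([0,T])$ vanish near $0$ and be equal to $1$ on $[T/2,T]$. We define
\[
w:=(-1)^k\zeta_0\Theta,\qquad F:=L_{m+1}\cdots L_nw,\qquad V_i:=\gamma_i\Big(\prod_{j>m,\ j\neq i}L_j\Big)w\quad(i>m).
\]
These functions are smooth and supported in $[0,T]\times\overline B$. They vanish at $t=0$ and at $t=T$. Since the $L_j$ commute,
\begin{equation}\label{VF}
L_iV_i=\gamma_iF\qquad(i>m).
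\end{equation}

\begin{lem}\label{profile}
There is $T_0\in[T/2,T)$ such that $F\geq c\,\Xi^k\Theta$ and $|V|\leq C\,\Xi^{k-1}\Theta$ on $[T_0,T)\times B$.
\end{lem}
\begin{proof}
We have $\partial_t\xi=\xi^2$, $\nabla\eta=2(x-x_0)\eta^2$ and $|x-x_0|^2=\varrho^2-1/\eta$. Both $\xi$ and $\eta$ are bounded from below by positive constants. A derivative raises the degree in $\xi$ or $\eta$ by two when it falls on the exponential, and by at most one otherwise. So, for $j\geq1$,
\[
(-\partial_t)^je^{-\xi}=\big(\xi^{2j}+O(\xi^{2j-1})\big)e^{-\xi},\qquad\Delta^je^{-\eta}=\big((2\varrho)^{2j}\eta^{4j}+O(\eta^{4j-1})\big)e^{-\eta}.
\]
This gives the bound on $V$ for $t\geq T/2$. For such $t$, we also have $F=\prod_{i>m}(-\partial_t+d_i\Delta)\Theta$. Expanding this product, we get
\[
\frac F\Theta=\prod_{i>m}\big(\xi^2+4\varrho^2d_i\eta^4\big)+O(\Xi^{k-1/4}).
\]
The product on the right is at least $c\,\Xi^k$. Since $\Xi\geq(T-t)^{-2}$, it dominates the remainder when $t$ is close to $T$.
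\end{proof}

\subsection{An exact trajectory ending at the stationary state}

\begin{prop}\label{landing}
There are $0<T_1<T_2<T$, constants $\delta_0,C>0$, and a family $(P_\lambda)_{0<\lambda\leq1}$, bounded in $C^2([T_1,T]\times\overline\Omega)^m$ and supported in $[T_1,T]\times\overline B$, with the following property. If $Y\in\Linv$ and $\norm{Y}_\infty\leq\delta_0\lambda^l$, then some trajectory of \eqref{NL} on $(T_2,T)$ steers
\[
\big(\lambda P_\lambda(T_2),\lambda^lV(T_2)\big)+Y
\]
to $0$ and satisfies $\norm{U}_\infty+\norm{H}_\infty\leq C\lambda$.
\end{prop}
\begin{proof}
\textbf{Step 1: Definition of $P_\lambda$.} We have $G(0,\vartheta\mathbf e,0)=\vartheta^l$ for $\vartheta\in\R$. By the implicit function theorem, there is a smooth function $\vartheta$ on a closed ball $\mathcal V$ centered at the origin of $\R\times\R^k$ such that
\[
\vartheta(0,0)=1,\qquad G\big(s,\vartheta(s,X)\mathbf e,X\big)=1\quad\text{for }(s,X)\in\mathcal V.
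\]
Euler's identity gives $\mathbf e\cdot\nabla r_l(\mathbf e)=l$, so $\partial_{j_0}r_l(\mathbf e)\neq0$ for some $j_0\leq m$. We shrink $\mathcal V$ so that $\partial_{P_{j_0}}G(s,\vartheta(s,X)\mathbf e,X)$ does not vanish on $\mathcal V$.

As $t\to T$, both $F$ and $V/F$ tend to $0$ uniformly on $B$, the latter by Lemma \ref{profile}. Choose $T_1\in[T_0,T)$ such that $(\lambda F^{1/l},V/F)\in\mathcal V$ on $[T_1,T)\times B$ for all $\lambda\in[0,1]$. On this set, define
\[
P_\lambda:=F^{1/l}\,\vartheta\big(\lambda F^{1/l},V/F\big)\,\mathbf e.
\]
Extend $P_\lambda$ by zero to $[T_1,T]\times\overline\Omega$. By \eqref{homog} with $s=F^{1/l}$,
\begin{equation}\label{exact}
G(\lambda,P_\lambda,V)=F\qquad\text{in }[T_1,T]\times\overline\Omega.
\end{equation}

\textbf{Step 2: Regularity.} On $[T_1,T)\times B$, the functions $F/\Theta$ and $V/\Theta$ are polynomials in $(\xi,\eta,x)$, and $F/\Theta\geq c>0$. Hence each derivative of $V/F$ is bounded by $C\,\Xi^C$, and each derivative of $F^{1/l}=\Theta^{1/l}(F/\Theta)^{1/l}$ is bounded by $C\,\Xi^C\Theta^{1/l}$. It follows that each derivative of $P_\lambda$ is bounded by $C\,\Xi^C\Theta^{1/l}$, uniformly in $\lambda$. This quantity is bounded, and it tends to $0$ as $t\to T$ or $x\to\partial B$. So $P_\lambda$ is smooth, with bounds independent of $\lambda$.

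\textbf{Step 3: Controllability.} Put $\widehat h_j:=L_j(P_\lambda)_j-\lambda^{l-1}\gamma_jF$ for $j\leq m$. This control is supported in $[T_1,T]\times\overline B$ and bounded uniformly in $\lambda$. By \eqref{VF} and \eqref{exact}, $((P_\lambda,V),\widehat H)$ is a trajectory of \eqref{NLl} that ends at $0$.

Differentiating \eqref{homog}, we find on $[T_1,T)\times B$
\[
\partial_{P_{j_0}}G(\lambda,P_\lambda,V)=F^{1-1/l}\,\partial_{P_{j_0}}G\big(\lambda F^{1/l},\vartheta(\lambda F^{1/l},V/F)\mathbf e,V/F\big).
\]
Fix $T_2\in(T_1,T)$ and a cylinder $\mathcal C\Subset(T_2,T)\times B$. On $\mathcal C$, this function has constant sign and is bounded away from zero, uniformly in $\lambda$. Proposition \ref{fix} therefore applies to \eqref{NLl} on $(T_2,T)$, with a radius $\delta_0$ and a constant that do not depend on $\lambda$.

In the variables $(P,V)$, the perturbation $Y$ still belongs to $\Linv$, and its norm is at most $\lambda^{-l}\norm{Y}_\infty\leq\delta_0$. We obtain a trajectory of \eqref{NLl} that ends at $0$ and is bounded uniformly in $\lambda$. Returning to $(p,q)$ gives the result.
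\end{proof}

\subsection{Reaching this trajectory approximately}

\begin{prop}\label{takeoff}
Let $\bar p\in\R^m$ be such that $r$ takes both signs in every neighborhood of $\bar p$. There is $\delta_1>0$ such that, for $\varepsilon>0$ small enough, each $U_0\in\Linv$ with $\norm{U_0}_\infty\leq\delta_1\varepsilon$ is steered to $0$ in time $T$ by a trajectory satisfying
\[
\norm{U}_\infty\leq|\bar p|+o(1)\quad\text{as }\varepsilon\to0,\text{ uniformly in }U_0.
\]
If $\bar p=0$, this trajectory satisfies $\norm{U}_\infty+\norm{H}_\infty\leq C\varepsilon^{1/\kappa}$.
\end{prop}
\begin{proof}
Let $C_\Lambda$ be the constant of Lemma \ref{stab} on $(0,T_2)$ for $\Lambda=|\bar p|+1$. Put
\[
\delta_1:=\frac{\delta_0}{C_\Lambda(1+3|\gamma|)},\qquad\lambda:=\varepsilon^{1/l},\qquad D:=(0,T_2)\times B,\qquad f:=F-\nabla_qR(\bar p,0)\cdot V.
\]

\textbf{Step 1: Choices independent of $\varepsilon$.} Note that $r(\bar p)=0$. Lemma \ref{arc}, applied to $r$ and to $-r$, gives analytic arcs $\sigma_\pm$ and integers $a_\pm,b_\pm\geq1$ such that, for small $s$,
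\[
\sigma_\pm(s)=O(s^{a_\pm}),\qquad r(\bar p+\sigma_\pm(s))=\pm s^{b_\pm}.
\]
If $\bar p=0$, then $b_\pm/a_\pm=\kappa_\pm$.

Multiply $(\pm f)^{1/b_\pm}$ by suitable cut-off functions with compact support in the open sets $D\cap\{\pm f>0\}$. We obtain nonnegative $g_\pm\in C_c^\infty(D)$, with disjoint supports, such that
\[
\big\lVert g_+^{b_+}-g_-^{b_-}-f\big\rVert_{L^{N+2}(D)}\leq\delta_1.
\]
Let $C_0$ be a bound for $|G(\lambda,sP_\lambda,V)-F|$ on $[T_1,T]\times B$, valid for all $s\in[0,1]$ and $\lambda\in(0,1]$. Choose $T'\in(T_1,T_2)$ so close to $T_2$ that the $g_\pm$ are supported in $D':=(0,T')\times B$, and
\[
C_0\,|D\setminus D'|^{1/(N+2)}\leq\delta_1.
\]
Let $\zeta_1\in C^\infty([0,T_2];[0,1])$ vanish on $[0,T']$ and satisfy $\zeta_1(T_2)=1$.

\textbf{Step 2: The approximate trajectory.} For small $\varepsilon$, put
\[
\pi_\varepsilon:=\sigma_+(\varepsilon^{1/b_+}g_+)+\sigma_-(\varepsilon^{1/b_-}g_-)\in C_c^\infty(D')^m.
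\]
At each point, at most one of the two terms is nonzero. Moreover, $s^{-a_\pm}\sigma_\pm(s)$ is analytic. Hence
\begin{equation}\label{pi}
r(\bar p+\pi_\varepsilon)=\varepsilon\big(g_+^{b_+}-g_-^{b_-}\big),\qquad\norm{\pi_\varepsilon}_{C^2}\leq C\big(\varepsilon^{a_+/b_+}+\varepsilon^{a_-/b_-}\big).
\end{equation}
Take $\chi_\varepsilon\in C_c^\infty(D';[0,1])$ such that $E_\varepsilon:=D'\cap\{\chi_\varepsilon\neq1\}$ has measure at most $\varepsilon^{2(N+2)}$. On $Q_{T_2}$, define
\[
U^a:=\big(\chi_\varepsilon\bar p+\pi_\varepsilon+\lambda\zeta_1P_\lambda,\ \varepsilon V\big),\qquad h_j:=L_ju^a_j-\varepsilon\gamma_jF\quad(j\leq m),
\]
and $\Sigma:=R(U^a)-\varepsilon F$. The control $H$ is bounded and supported in $[0,T_2]\times\overline B$. By \eqref{VF}, $U^a$ solves the system of Lemma \ref{stab} with $S=\Sigma\gamma$. Furthermore,
\[
U^a(0)=0,\qquad U^a(T_2)=\big(\lambda P_\lambda(T_2),\lambda^lV(T_2)\big),\qquad\norm{U^a}_\infty\leq|\bar p|+o(1).
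\]

\textbf{Step 3: Size of the error.} The function $\Sigma$ vanishes outside $D$. We split $D$ into three parts.
\begin{itemize}
\item On $D\setminus D'$, we have $\Sigma=\varepsilon\big(G(\lambda,\zeta_1P_\lambda,V)-F\big)$. Its $L^{N+2}$-norm there is at most $\delta_1\varepsilon$.
\item On $E_\varepsilon$, we have $|\Sigma|\leq C$. Its $L^{N+2}$-norm there is at most $C\varepsilon^2$.
\item On $D'\setminus E_\varepsilon$, we have $U^a=(\bar p+\pi_\varepsilon,\varepsilon V)$. Taylor's formula in $q$ and \eqref{pi} give, uniformly,
\[
\Sigma=r(\bar p+\pi_\varepsilon)+\varepsilon\nabla_qR(\bar p,0)\cdot V-\varepsilon F+o(\varepsilon)=\varepsilon\big(g_+^{b_+}-g_-^{b_-}-f\big)+o(\varepsilon).
\]
\end{itemize}
Therefore $\norm{\Sigma}_{L^{N+2}(Q_{T_2})}\leq3\delta_1\varepsilon$ for small $\varepsilon$.

\textbf{Step 4: Conclusion.} Let $U_0\in\Linv$ with $\norm{U_0}_\infty\leq\delta_1\varepsilon$. For small $\varepsilon$, Lemma \ref{stab} gives a trajectory $(U,H)$ on $(0,T_2)$, starting from $U_0$, with
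\[
\norm{U-U^a}_\infty\leq C_\Lambda(1+3|\gamma|)\delta_1\varepsilon=\delta_0\lambda^l.
\]
For $i>m$, we have $L_i(u_i-u_i^a)=\gamma_i(R(U)-\varepsilon F)$. By Proposition \ref{inv}, $(U-U^a)(T_2)\in\Linv$. So Proposition \ref{landing} extends $(U,H)$ to a trajectory on $(0,T)$ that ends at $0$, and $\norm{U}_\infty\leq|\bar p|+o(1)$.

Suppose now that $\bar p=0$. The cut-off $\chi_\varepsilon$ then disappears from $U^a$. Since $|r(p)|\leq C|p|^l$ near $0$, we have $\kappa\geq l$, so $\varepsilon\leq\lambda\leq\varepsilon^{1/\kappa}$. By \eqref{pi}, $\norm{U^a}_{C^2}\leq C\varepsilon^{1/\kappa}$. Thus $U$ and $H$ are $O(\varepsilon^{1/\kappa})$ on $(0,T_2)$. They are $O(\lambda)$ on $(T_2,T)$ by Proposition \ref{landing}.
\end{proof}

\section{The obstruction and the end of the proofs}\label{secobs}

\subsection{An estimate in $L^1$}
For $z\in\R$, consider the constant admissible datum
\[
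U_0^z:=(0,\dots,0,z\gamma_{m+1},\dots,z\gamma_n).
\]
We fix polynomials $\mathsf c_i$ such that
\begin{equation}\label{split}
R(U)=r(p)+\sum_{i>m}\mathsf c_i(U)\frac{u_i}{\gamma_i}.
\end{equation}

\begin{prop}\label{obstruction}
Let $\overline T,\Lambda>0$. There is $C>0$ with the following property. Suppose that a trajectory steers $U_0^z$ to $0$ in a time $T\leq\overline T$, and that $s:=\norm{U}_\infty$ satisfies $s\leq\Lambda$ and $sT\leq1/C$. Then
\[
-C\mu_+(s)\leq z\leq C\mu_-(s).
\]
\end{prop}
\begin{proof}
For $i>m$, the function $z_i:=u_i/\gamma_i$ solves
\[
L_iz_i=r(p)+\sum_{j>m}\mathsf c_j(U)z_j,\qquad z_i(0)=z.
\]
Put $J:=|z|\,|\Omega|+\norm{r(p)}_{L^1(Q_T)}$. The Neumann heat semigroup is a contraction of $L^1(\Omega)$. By Duhamel's formula and Gronwall's lemma, $\norm{z_i(t)}_{L^1(\Omega)}\leq CJ$ for all $t\in[0,T]$.

The integral $I(t):=\int_\Omega z_i(t)$ does not depend on $i>m$. Let $\mathsf c:=\sum_{j>m}\mathsf c_j(0)$. Since $|\mathsf c_j(U)-\mathsf c_j(0)|\leq Cs$, we have
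\[
\Big|I'(t)-\mathsf c\,I(t)-\int_\Omega r(p(t))\Big|\leq CsJ.
\]
Multiply by $e^{-\mathsf ct}$ and integrate. Using $I(0)=z|\Omega|$ and $I(T)=0$, we obtain
\[
\Big|z|\Omega|+\iint_{Q_T}e^{-\mathsf ct}r(p)\Big|\leq CsTJ.
\]
Suppose that $z>0$. As $|p|\leq s$, we have $r(p)\geq|r(p)|-2\mu_-(s)$. Hence
\[
e^{-|\mathsf c|\overline T}J\leq C\mu_-(s)+CsTJ.
\]
If $sT$ is small, the last term is absorbed, and $z\leq C\mu_-(s)$. The case $z<0$ is symmetric.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
Apply Lemma \ref{stab} with $U^a=0$ and $S_i=h_i1_\omega1_{i\leq m}$. It shows that every trajectory with $\norm{U_0}_\infty+\norm{H}_\infty$ small satisfies
\begin{equation}\label{small}
\norm{U}_\infty\leq C\big(\norm{U_0}_\infty+\norm{H}_\infty\big).
\end{equation}

Suppose that \eqref{S} fails, for instance that $\mu_-(s)=0$ for small $s$. By \eqref{small} and Proposition \ref{obstruction}, there is $\varepsilon>0$ such that no $U_0^z$ with $0<z\leq\varepsilon$ is steered to $0$ in time $T$ with $\norm{H}_\infty\leq\varepsilon$. So local controllability with small controls fails. If $\mu_+$ vanishes for small $s$, we take $z<0$ instead.

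Suppose that \eqref{S} holds. For $U_0\neq0$, Proposition \ref{takeoff} with $\bar p=0$ and $\varepsilon=\norm{U_0}_\infty/\delta_1$ gives (a). For $U_0=0$, we take $H=0$. Local controllability with small controls follows from (a).

To prove (b), take $U_0=U_0^z$ of norm $\rho$, with $z>0$ if $\kappa=\kappa_-$ and $z<0$ otherwise. By Proposition \ref{obstruction}, there is $s_1>0$ such that each trajectory steering $U_0$ to $0$ satisfies either $\norm{U}_\infty\geq s_1$ or $\rho\leq C\norm{U}_\infty^\kappa$. In both cases, $\norm{U}_\infty\geq c\rho^{1/\kappa}$. If $\kappa>1$, then $\rho=o(\rho^{1/\kappa})$, and \eqref{small} gives the bound on $H$ after decreasing $\delta$ and $c$. \qed

\subsection{Proof of Theorem \ref{main2}}
Assume (ii). Consider the points of the ball $\{|p|<\Lambda\}$ near which $r\geq0$, and those near which $r\leq0$. These two sets are open and nonempty. They are disjoint, because a nonzero polynomial does not vanish on an open set. As the ball is connected, it contains a point $\bar p$ that lies in neither of them. Proposition \ref{takeoff}, with $\varepsilon$ small and fixed, gives (i).

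If (ii) fails, then one of the functions $\mu_\pm$, say $\mu_-$, vanishes on $[0,\Lambda)$. Let $C$ be given by Proposition \ref{obstruction} with $\overline T=1$, and let $T\leq\min(1,1/(C\Lambda))$. No $U_0^z$ with $z>0$ is steered to $0$ in time $T$ with $\norm{U}_\infty<\Lambda$. So (i) fails. \qed

\section{Comments}

\subsection{Trajectories of unrestricted amplitude}
The necessary conditions above involve a bound on the control or on the state. No bound is needed if $d_{m+1}=\dots=d_n$, for instance if $m=n-1$. Indeed, suppose that $r\geq0$ on $\R^m$, and start from $U_0^z$ with $z>0$. The functions $z_i$, $i>m$, are then equal. By \eqref{split}, they solve a scalar heat equation with a bounded potential and a nonnegative source, so they remain positive. The case $r\leq0$ is symmetric. Thus, for such diffusion coefficients, the conclusion of Theorem \ref{thLB} holds \emph{if and only if} $r$ takes both signs on $\R^m$. We do not settle the remaining case.

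\begin{op}
Suppose that $r\not\equiv0$ has one sign on $\R^m$, and that $d_{m+1},\dots,d_n$ are not all equal. When does the conclusion of Theorem \ref{thLB} hold? By Theorem \ref{main2}, the amplitude of the trajectories cannot remain bounded as $T\to0$.
\end{op}

\subsection{Repeated diffusion coefficients in the cascade system}
The proof of Proposition \ref{sum} needs $d_{m+1},\dots,d_n$ to be distinct. This is no restriction for \eqref{NL}, by Section \ref{secchange}. For \eqref{cascade} considered on its own, repeated coefficients produce Jordan blocks in the diffusion matrix. Our method does not cover this part of \cite[Open problem 9.4]{LB}, and it does not remove the restriction on Jordan blocks in \cite{FGT}.

\appendix
\section{}

\subsection{Analytic arcs}
\begin{lem}\label{arc}
Let $r$ be a real polynomial on $\R^m$ with $r(\bar p)=0$. Suppose that $\mu(s):=\max_{|p-\bar p|\leq s}r(p)$ is positive for all $s>0$. Then there are integers $b\geq a\geq1$, a constant $c>0$, and a map $\sigma$ with values in $\R^m$, analytic near $0$, such that
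\[
\sigma(s)=O(s^a),\qquad r(\bar p+\sigma(s))=s^b,\qquad\mu(s)\sim cs^{b/a}\ \text{ as }s\to0^+.
\]
\end{lem}
\begin{proof}
Let $X(s)$ be the lexicographically smallest maximizer of $r(\bar p+\cdot)$ on the closed ball of radius $s$. By the Tarski--Seidenberg theorem, $X$ is semialgebraic. On the right of $0$, a bounded semialgebraic function of one variable is the sum of a convergent Puiseux series with nonnegative exponents (see \cite[Chapters 2 and 8]{BCR}). So, for some integer $a\geq1$, the map $\widetilde\sigma(t):=X(t^a)$, $t>0$, extends analytically near $0$.

For $t>0$, we have $|\widetilde\sigma(t)|\leq t^a$ and $r(\bar p+\widetilde\sigma(t))=\mu(t^a)>0$. Hence $r(\bar p+\widetilde\sigma(t))=t^bu(t)$, where $u$ is analytic and $u(0)=c>0$. We have $b\geq a$ because $r$ is locally Lipschitz. The analytic change of parameter $s=t\,u(t)^{1/b}$ turns $\widetilde\sigma$ into the required arc.
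\end{proof}

\subsection{Proof of the estimate \eqref{global}}\label{appglobal}
We may take $t=0$. Let $\varphi_i^0(s):=e^{sd_i\Delta}\varphi_i(0)$. By \eqref{adj} and Duhamel's formula,
\[
\sup_{0\leq s\leq\ell}\norm{(\varphi-\varphi^0)(s)}_{L^2(\Omega)}\leq C\norm{\Psi}_{L^2(Q_\ell)}.
\]
It is therefore enough to prove \eqref{global} for $\varphi^0$, that is when all the $a_{ji}$ vanish.

For $j\leq m$, the norm of $\varphi_j(s)$ is then nonincreasing. So $\norm{\varphi_j(\ell)}_{L^2(\Omega)}^2\leq\ell^{-1}\norm{\varphi_j}_{L^2(Q_\ell)}^2$.

For the other components, we first show that, for $X=(X_i)_{i>m}\in\R^k$ and $S>0$,
\begin{equation}\label{expo}
\int_0^S\Big|\sum_{i>m}X_ie^{-d_is}\Big|^2ds\geq c\min(S,1)^{2k-1}|X|^2.
\end{equation}
Consider the Taylor polynomial of degree $k-1$ of the sum. By the Vandermonde determinant, its vector of coefficients has norm at least $c|X|$. By scaling, its norm in $L^2(0,S)$ is at least $cS^{k-1/2}|X|$ for $S\leq1$. The remainder has norm at most $CS^{k+1/2}|X|$. This proves \eqref{expo} for small $S$. The general case follows because the left-hand side increases with $S$.

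Now expand $(\varphi_i(0))_{i>m}$ in an orthonormal basis of eigenfunctions of $-\Delta$. Let $X$ be the coefficient of an eigenfunction with eigenvalue $\lambda>0$, and put $S:=\lambda\ell$. The positive eigenvalues are bounded away from $0$, so $\min(S,1)\geq c\ell$. Moreover, $e^{-2d_iS}\leq C\min(S,1)/S$. By \eqref{expo},
\[
\int_0^\ell\Big|\sum_{i>m}X_ie^{-d_i\lambda s}\Big|^2ds\geq\frac{c\,\ell}{S}\min(S,1)^{2k-1}|X|^2\geq c\,\ell^{2k-1}\sum_{i>m}X_i^2e^{-2d_i\lambda\ell}.
\]
The eigenvalue $0$ occurs only in the Neumann case. It contributes $k^{-1}(\sum X_i)^2$ to $[\varphi(\ell)]^2$, and $\ell(\sum X_i)^2$ to $\norm{\psi}^2_{L^2(Q_\ell)}$. Summing over the basis, we get $[\varphi(\ell)]^2\leq C\ell^{1-2k}\norm{\Psi}^2_{L^2(Q_\ell)}$, which implies \eqref{global}. \qed

\subsection{Proof of Corollary \ref{cormass}}\label{appmass}
By Theorem \ref{main1}, we have to decide when
\[
r(p)=a^*\prod_{j\leq m}p_j^{\alpha_j}-b^*\prod_{j\leq m}p_j^{\beta_j}
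\]
satisfies \eqref{S}. If $a^*=b^*=0$, then $r\equiv0$ and \eqref{S} fails.

If $a^*b^*>0$, then $r$ has the sign of $\log(a^*/b^*)-\sum_{j\leq m}\gamma_j\log p_j$ on $(0,+\infty)^m$. In case (1), this function vanishes at $p^*$ and its gradient is nonzero. In case (2), it is unbounded from above and from below in every neighborhood of $p^*$. So \eqref{S} holds in both cases.

Up to exchanging the two sides of the reaction, two situations remain:
\begin{itemize}
\item $a^*>0$ and $b^*=0$;
\item $a^*b^*>0$, $I_0\neq\emptyset$, and $\alpha_j<\beta_j$ for all $j\in I_0$.
\end{itemize}
In both, $r(p)=\widetilde r(p)\prod_{j\in I_0}p_j^{\alpha_j}$, where $\widetilde r$ is a polynomial with $\widetilde r(p^*)>0$. Hence \eqref{S} holds if and only if some $\alpha_j$ with $j\in I_0$ is odd. This is case (3), and the exchange gives case (4). \qed

\end{document}
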